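\documentclass[11pt,twoside,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst}
\usepackage[margin=2.8cm]{geometry}
\allowdisplaybreaks

\newcommand{\rr}{\mathbb R}
\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\cl}{\mathcal L}
\newcommand{\cg}{\mathcal G}
\newcommand{\cs}{\mathcal S}
\newcommand{\test}{C_{\mathrm c}^\infty}
\newcommand{\ls}{\lesssim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large A Short Proof of Gaussian Estimates for Heat Kernels of
Higher Order Schr\"odinger Operators with Schechter-Type Potentials
\footnotetext{2020 {\it Mathematics Subject Classification}.
Primary: 35K08; Secondary: 35J10, 35J30.
\endgraf {\it Key words and phrases}. heat kernel, higher order
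Schr\"odinger operator, Schechter class, Kato norm, Duhamel formula.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract.}
Let $P(D)$ be a homogeneous elliptic operator of order $2m$ on $\rn$ whose
coefficients are real constants. A theorem of Cao, Liu, Yang, and Zhang
states that, under Schechter-type conditions on $V$, the heat kernel of
$P(D)+V$ obeys a Gaussian upper bound and a H\"older estimate for all times.
This article gives a short proof of the Gaussian bound under weaker
assumptions: $|V|$ has form bound less than one and a finite global Kato
norm. The proof uses the Duhamel formula, one $L^2$ estimate, and an
iteration over parabolic balls. The H\"older estimate needs a correction.
It is proved here with an additional term, and it is shown to hold without
that term exactly when $V=0$.}
\end{minipage}
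\end{center}

\tableofcontents

\section{Introduction}\label{s1}

Much of the $L^p$ theory of a Schr\"odinger operator rests on pointwise
bounds for its heat kernel. For $-\Delta+V$ on $\rn$, such bounds are well
understood. Potentials in the Kato class give Gaussian bounds on bounded
time intervals (see \cite{Si82}). Bounds for all times are tied to the
boundedness of the Newtonian potential of $|V|$ and to the subcriticality of
the operator (see \cite{BDS19,De19,Se97,Ta07}). This theory makes heavy use
of the positivity of the semigroup, which is lost at higher order.

Let $m,n\in\mathbb N$ and let $P$ be a real homogeneous polynomial of degree
$2m$ which is positive on $\rn\setminus\{0\}$. Denote by $P(D)$ the operator
with symbol $P(\xi)$ and put $\cl:=P(D)+V$, where $V$ is real and
measurable. With
\[
\cg_c(t,x):=\frac1{t^{n/(2m)}}
\exp\left\{-c\,\frac{|x|^{2m/(2m-1)}}{t^{1/(2m-1)}}\right\},
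\]
the global Gaussian upper bound for the heat kernel $p_t$ of $\cl$ reads
\begin{equation}\label{GUB}
|p_t(x,y)|\le C\,\cg_c(t,x-y)
\qquad\text{for any } t\in(0,\infty) \text{ and } x,y\in\rn.
\end{equation}
For $n<2m$ and $V\ge0$, it follows from the work of Davies \cite{Da95} and
of Barbatis and Davies \cite{BD96}. For Kato type potentials in any
dimension, Deng, Ding, and Yao \cite{DDY14} obtained it with an extra factor
$e^{wt}$; see also \cite{Ba17,HWZD18}.

Cao, Liu, Yang, and Zhang \cite{CLYZ} introduced four Schechter-type
conditions on $V$, depending on an exponent $q$, in order to remove this
factor. Their main result, \cite[Theorem 1.1]{CLYZ}, assumes one of these
conditions for every $q\in(1,2]$, or for every $q\in[2,\infty)$. It asserts
\eqref{GUB} and, when $n\ge2m$, also that, for some $\gamma\in(0,1)$,
\begin{equation}\label{HE}
|p_t(x+h,y)-p_t(x,y)|\le C\,\cg_c(t,x-y)
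\left[\frac{|h|}{t^{1/(2m)}}\right]^\gamma
\qquad\text{whenever } |h|<t^{1/(2m)}.
\end{equation}
Their argument, the only one we know of, passes through $L^q$ estimates for
exponentially perturbed resolvents, holomorphy in the perturbation
parameter, a chain of Gagliardo--Nirenberg inequalities, and a contour
integral. This suggests the following question.

\medskip
\noindent{\bf Question.} Which properties of $V$ are responsible for
\eqref{GUB} and \eqref{HE}, and can one read these estimates directly off
the heat equation?
\medskip

To answer it, for any $s\in[0,2m]$ and $\delta\in(0,\infty)$, let
\[
T_{s,\delta}:=V(\delta^2-\Delta)^{-s/2}
\quad\text{and}\quad
A_{s,\delta}:=(\delta^2-\Delta)^{s/2}\big(\delta^{2m}+P(D)\big)^{-1}.
\]
Given $q\in(1,\infty)$, we say that $V$ satisfies \eqref{Sq} if there exist
$p\in[q,\infty)$ and $s\in(0,2m]$ such that
$\sigma:=2m-s-n(1/q-1/p)\ge0$ and
\begin{equation}\label{Sq}\tag{$S_q$}
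\sup_{\delta\in(0,\infty)}
\|T_{s,\delta}\|_{p\to q}\,\|A_{s,\delta}\|_{q\to p}<1.
\end{equation}
Each of the four conditions of \cite{CLYZ} says that a particular upper
bound for this supremum is less than $1$ (see Section \ref{s2.1}). Thus the
next theorem applies whenever \cite[Theorem 1.1]{CLYZ} does. For any
$r\in[0,\infty)$, let
\[
K_V(r):=\sup_{x\in\rn}\int_\rn\frac{|V(y)|}{|x-y|^{n-2m}}
\min\left\{1,\frac r{|x-y|}\right\}dy.
\]

\begin{theorem}\label{main1}
Suppose that $V$ satisfies \eqref{Sq} for every $q\in(1,2]$, or for every
$q\in[2,\infty)$. Then $\cl$ is self-adjoint on $W^{2m,2}(\rn)$ and has a
heat kernel $p_t$ with the following properties.
\begin{itemize}
\item[\rm(a)] The bound \eqref{GUB} holds for some positive constants $C$
and $c$.
\item[\rm(b)] For every $\gamma\in(0,1)$, there exist positive constants $C$
and $c$ such that, for any $t\in(0,\infty)$ and $x,y,h\in\rn$ with
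$|h|<t^{1/(2m)}$,
\[
|p_t(x+h,y)-p_t(x,y)|\le C\,\cg_c(t,x-y)
\left[\frac{|h|}{t^{1/(2m)}}+K_V(|h|)\right]^\gamma.
\]
\item[\rm(c)] The estimate \eqref{HE} holds for some $\gamma\in(0,1)$ if and
only if $V=0$.
\end{itemize}
If the range of $q$ is $[2,\infty)$, or if $n<4m$, then the assumption
forces $V=0$, and hence \eqref{HE} holds.
\end{theorem}

Part (a) is the Gaussian bound of \cite{CLYZ} at full strength, with no
additional smallness of $V$ and no uniformity in $q$. We do \emph{not} prove
\eqref{HE} in the generality claimed in \cite{CLYZ}, because it is false
there. Indeed, $-\Delta+\varepsilon\mathbf 1_{B(0,1)}$ on $\rr^5$ satisfies
the original Schechter-type conditions and violates \eqref{HE} (see Remark
\ref{r-sector} and Proposition \ref{p-ex}). Parts (b) and (c) prove
\eqref{HE} in every case in which it is true, and give a substitute in all
the others.

Only two properties of $V$ matter for these estimates.

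\begin{definition}\label{d-adm}
The potential $V$ is said to be \emph{admissible} if $V=0$, or if $n>2m$,
\begin{equation}\label{Kato}
K(V):=\sup_{x\in\rn}\int_\rn\frac{|V(y)|}{|x-y|^{n-2m}}\,dy<\infty,
\end{equation}
and there exists a $\kappa\in(0,1)$ such that, for any $f\in W^{m,2}(\rn)$,
\begin{equation}\label{form}
\int_\rn|V||f|^2\,dx\le\kappa\int_\rn P(\xi)|\widehat f(\xi)|^2\,d\xi.
\end{equation}
For such a $V$, the operator $\cl$ is the form sum, with form domain
$W^{m,2}(\rn)$.
\end{definition}

\begin{theorem}\label{main2}
If $V$ is admissible, then $\cl$ has a heat kernel which satisfies
{\rm(a)}, {\rm(b)}, and {\rm(c)} of Theorem \ref{main1}.
\end{theorem}

Note that $K(V)$ need not be small. The Gaussian bound is obtained in three
steps.
\begin{itemize}
\item[(i)] The exponent $q=2$ in \eqref{Sq} gives \eqref{form}, and the
limit $q\to1$ gives \eqref{Kato} (Proposition \ref{p-red}).
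\item[(ii)] By \eqref{form}, the Duhamel operator has norm less than $1$ on
$L^2(|V|\,dt\,dx)$, even after an exponential perturbation (Lemma
\ref{l-L2}).
\item[(iii)] By \eqref{Kato}, this $L^2$ estimate improves to a pointwise
one (Lemma \ref{l-pt}). Passing from a parabolic ball to the ball of half
the radius costs a factor $1+\varepsilon_k$, and
$\sum_k\varepsilon_k\ls K(V)$.
\end{itemize}
The four Schechter-type conditions are never treated separately, and we need
neither the resolvent of $\cl$ nor any Sobolev embedding.

Several ideas are borrowed. The exponential weights are those of Davies
\cite{Da95}. Step (ii) is the Birman--Schwinger factorization in the
time-dependent form of Kato \cite{Ka66}. The closest precedent for step
(iii) is due to Frazier, Nazarov, and Verbitsky \cite{FNV14}. For a positive
symmetric kernel whose reciprocal is a quasi-metric, they showed that the
minimal solution of $u=Tu+1$ is bounded if $\|T\|_{L^2\to L^2}<1$ and $T1$
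is bounded. Their theorem does not apply here, since our kernel changes sign
and its positive majorant may have a large norm. We use instead an iteration
over radii as in Giaquinta and Giusti \cite{GG82}. Finally, the obstruction
behind (c) is a non-constant bounded solution. At second order, its role is
known from Dziuba\'nski and Preisner \cite{DP18}, who obtain a H\"older
estimate after dividing the kernel by such a solution. The weak-$*$ limit
and the geometric mean used in Section \ref{s4.2} also appear there.

Section \ref{s2} contains step (i) and Section \ref{s3} contains steps (ii)
and (iii). Both theorems are proved in Section \ref{s4}, which closes with
the counterexample.

As for notation, $\|\cdot\|_p$ is the norm of $L^p(\rn)$, $p'$ is the
conjugate exponent of $p$, and $\|\cdot\|_{p\to q}$ is the operator norm
from $L^p(\rn)$ to $L^q(\rn)$, computed on the Schwartz class $\cs(\rn)$.
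The Fourier transform $\widehat f$ is unitary and acts in the space variable
only. By $X\ls Y$ we mean $X\le CY$. In the proofs of (a) and (b) for an
admissible $V$, such constants depend only on $n$, $P$, $\kappa$, and
$K(V)$.

\section{Conditions on potentials}\label{s2}

In this section, we recall the assumption of \cite{CLYZ} and reduce it to
admissibility.

\subsection{Schechter-type conditions}\label{s2.1}

Let $p$, $q$, $s$, and $\sigma\ge0$ be as in \eqref{Sq}; this is
\cite[(5.1)]{CLYZ}. For any $\alpha\in(0,n)$, let
\[
M_{\alpha,r,\ell,\delta}(V):=\bigg\|\bigg[\int_{|y-\cdot|<\delta}
|V(y)|^r|y-\cdot|^{\alpha-n}\,dy\bigg]^{1/r}\bigg\|_\ell .
\]
The conditions \cite[(5.2)--(5.5)]{CLYZ} correspond to four choices of a
quantity $N_\delta(V)$:
\begin{itemize}
\item[(N1)] $\delta^{n-s+(\alpha-n)/q}M_{\alpha,q,p',1/\delta}(V)$, where
$q<n/(n-s)$ and $\alpha\le(s-n)q+n$;
\item[(N2)] $\delta^{-s+n(1/p-1/q+1/\ell)}\|V\|_\ell$, where $\ell\ge q$ and
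$0\le1/p-1/q+1/\ell\le s/n$;
\item[(N3)] $\delta^{n/2-s+(\alpha-n)/r}M_{\alpha,r,\ell,1/\delta}(V)$,
which bounds $T_{s,\delta}$ on $L^2(\rn)$, so that $p=2$;
\item[(N4)] $\delta^{\alpha/q-s}M_{\alpha,q,\infty,1/\delta}(V)$, where
$p=q$.
\end{itemize}
The further restrictions on the parameters in (N3) and (N4) play no role
here. In each case, the assumption
$\sup_{|\lambda|}M_{|\lambda|}(V)<1$ of \cite[Theorem 1.1]{CLYZ} is
\begin{equation}\label{orig}
C_1C_2\sup_{\delta\in(0,\infty)}\delta^{-\sigma}N_\delta(V)<1,
\end{equation}
where $C_1$ and $C_2$ denote constants, independent of $V$, $\delta$, and
$\zeta$, such that
\begin{equation}\label{const}
\|T_{s,\delta}\|_{p\to q}\le C_1N_\delta(V)
\quad\text{and}\quad
\big\|(\delta^2-\Delta)^{s/2}(\zeta-P(D))^{-1}\big\|_{q\to p}
\le C_2\delta^{-\sigma}
\end{equation}
for spectral parameters $\zeta$ with $|\zeta|=\delta^{2m}$. Taking
$\zeta=-\delta^{2m}$ and multiplying, we see that \eqref{orig} implies
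\eqref{Sq}. This uses only the meaning of the symbols $C_1$ and $C_2$ in the
assumption, and no result of \cite{CLYZ}.

\begin{remark}\label{r-sector}
In \cite{CLYZ}, $\zeta$ nominally ranges over
$\mathbb C\setminus[0,\infty)$. No finite $C_2$ serves this whole range when
$q=2$, by duality and the Plancherel theorem, because $(1-P)^{-2}$ is not
locally integrable. Read in this way, the assumption is void. The contour
integrals in \cite{CLYZ} involve only $|\arg\zeta|\ge\mu$ for a fixed
$\mu\in(0,\pi/2)$, and we understand \eqref{const} in that sense. Theorem
\ref{main1} is indifferent to this choice, as it uses only negative $\zeta$.
\end{remark}

\subsection{Reduction to admissible potentials}\label{s2.2}

We use the Heinz inequality (see \cite{Ka52}): if $X$ and $Y$ are
nonnegative self-adjoint operators,
$\mathrm{dom}(Y)\subset\mathrm{dom}(X)$, and $\|Xf\|\le\|Yf\|$ on
$\mathrm{dom}(Y)$, then the same relations hold for $X^{1/2}$ and $Y^{1/2}$.

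\begin{proposition}\label{p-red}
Let $V\ne0$.
\begin{itemize}
\item[\rm(i)] If $V$ satisfies \eqref{Sq}, then $q\le n/(2m)$.
\item[\rm(ii)] If $V$ satisfies \eqref{Sq} for every $q\in(1,2]$, then
$n\ge4m$, $V$ is admissible, and the form sum $\cl$ equals the operator sum
on $W^{2m,2}(\rn)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\kappa_q<1$ be the supremum in \eqref{Sq}. Since
$T_{s,\delta}A_{s,\delta}=V(\delta^{2m}+P(D))^{-1}$, letting $\delta\to0$
gives
\begin{equation}\label{rel}
\|Vf\|_q\le\kappa_q\|P(D)f\|_q\qquad\text{for any } f\in\cs(\rn).
\end{equation}
Dilates of a cut-off function now give
$\|V\mathbf 1_{B(0,R)}\|_q\ls R^{n/q-2m}$. Letting $R\to\infty$ proves (i).

In (ii), the exponent $q=2$ gives $n\ge4m$, and \eqref{rel} extends to
$W^{2m,2}(\rn)$. The Heinz inequality yields \eqref{form} with
$\kappa=\kappa_2$. The operator sum is self-adjoint by the Kato--Rellich
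theorem, so it equals the form sum, which extends it.

It remains to prove \eqref{Kato}. By scaling,
$\|A_{s,\delta}\|_{q\to p}=\delta^{-\sigma}\|A_{s,1}\|_{q\to p}$. The kernel
of
\[
(\delta^2-\Delta)^{-s/2}=\frac1{\Gamma(s/2)}\int_0^\infty
t^{s/2-1}e^{-\delta^2t}e^{t\Delta}\,dt
\]
is positive and increases as $\delta\downarrow0$, so
$\|T_{s,\delta}\|_{p\to q}$ stays away from $0$ as $\delta\downarrow0$.
Hence \eqref{Sq} forces $\sigma=0$. Choose $q_j\downarrow1$ so that the
corresponding $s_j$ converge to some $s\in[0,2m]$. Then $p_j\to p$, where
$n/p'=2m-s$, and $p\in[1,2]$ because $n\ge4m$. By the Fatou lemma, for any
Gaussian functions $f,g$ and any $\delta\in(0,\infty)$,
\begin{equation}\label{lim}
\|T_{s,\delta}f\|_1\,\|A_{s,1}g\|_p\le\|f\|_p\,\|g\|_1,
\end{equation}
and both factors on the left are positive.

Fix $f$ and $\delta$, and let $g$ run through an approximate identity. By
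the Hausdorff--Young inequality, the symbol of $A_{s,1}$ belongs to
$L^{p'}(\rn)$. This symbol is comparable to $(1+|\xi|)^{-n/p'}$, so
$p'=\infty$; that is, $p=1$ and $s=2m$.

Now fix $g$ in \eqref{lim} and let $\delta\downarrow0$. By monotone
convergence,
$\|V\,(|\cdot|^{2m-n}*f)\|_1\ls\|f\|_1$. Letting $f$ run through an
approximate identity centered at any given $x\in\rn$, we obtain \eqref{Kato}
from the Fatou lemma.
\end{proof}

\section{Perturbation estimates for Duhamel operators}\label{s3}

Throughout this section, $V$ is admissible. We write $z=(t,x)$ and
$w=(\tau,y)$ for points of $\rr^{1+n}$, and use the metric and the measure
\[
d(z,w):=|t-\tau|^{1/(2m)}+|x-y|
\quad\text{and}\quad
d\omega(w):=\mathbf 1_{\{\tau>0\}}|V(y)|\,d\tau\,dy.
\]
For any $a>2m$, we have $\int_\rr d(z,w)^{-a}\,d\tau=C_a|x-y|^{2m-a}$. Thus,
by \eqref{Kato},
\begin{equation}\label{pKato}
\sup_{z\in\rr^{1+n}}\int d(z,w)^{-n}\,d\omega(w)\ls1.
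\end{equation}
If $V=0$, then $\omega=0$, and all that follows is valid in any dimension
with any $\kappa\in(0,1)$.

\subsection{Exponential perturbation estimates}\label{s3.1}

Fix $\theta:=(1+\kappa)/2$. For $\xi,\eta\in\rn$, each monomial of
$P(\xi+i\eta)-P(\xi)$ has degree $2m$ and contains a component of $\eta$.
By the Young inequality, there is therefore a $b\in(0,\infty)$ such that
$P_\eta(\xi):=P(\xi+i\eta)+b|\eta|^{2m}$ satisfies
\begin{equation}\label{symb}
\operatorname{Re}P_\eta(\xi)\ge\theta P(\xi)+|\eta|^{2m}
\qquad\text{for any }\xi,\eta\in\rn.
\end{equation}
Let $\Gamma_\eta(t,x):=(2\pi)^{-n}\int_\rn e^{ix\cdot\xi-tP_\eta(\xi)}\,d\xi$
if $t>0$, and $\Gamma_\eta(t,x):=0$ otherwise. Then $\Gamma_0$ is the heat
kernel of $P(D)$, and the shift $\xi\mapsto\xi-i\eta$ shows that
\begin{equation}\label{conj}
\Gamma_\eta=E_\eta\Gamma_0,
\qquad\text{where } E_\eta(t,x):=e^{\eta\cdot x-b|\eta|^{2m}t}.
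\end{equation}

\begin{lemma}\label{l-free}
For any $k\in\{0,1\}$, $\eta,x\in\rn$, and $t\in(0,\infty)$,
\[
|\nabla_x^k\Gamma_\eta(t,x)|\ls\big(t^{1/(2m)}+|x|\big)^{-n-k}
\quad\text{and hence}\quad
\|\nabla_x^k\Gamma_\eta(t,\cdot)\|_2\ls t^{-(n+2k)/(4m)}.
\]
\end{lemma}

\begin{proof}
By \eqref{symb}, the family $\{e^{-P_\eta}\}_{\eta\in\rn}$ is bounded in
$\cs(\rn)$, and hence so is $\{\Gamma_\eta(1,\cdot)\}_{\eta\in\rn}$. Now use
$\Gamma_\eta(r^{2m},x)=r^{-n}\Gamma_{r\eta}(1,x/r)$.
\end{proof}

Define the \emph{Duhamel operator} $B_\eta$ by
\[
B_\eta v(z):=\int_0^\infty\!\!\int_\rn\Gamma_\eta(z-w)V(y)v(w)\,dy\,d\tau.
\]
Its kernel with respect to $\omega$ is bounded in modulus by a multiple of
$d(z,w)^{-n}$. By \eqref{pKato} and the Schur test, this majorant defines a
bounded operator on $L^2(\omega)$. In particular, for any $v\in L^2(\omega)$,
the integral converges absolutely $\omega$-almost everywhere.

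\begin{lemma}\label{l-L2}
For any $\eta\in\rn$, the norm of $B_\eta$ on $L^2(\omega)$ is at most
$\beta:=\kappa/\theta<1$.
\end{lemma}

\begin{proof}
Let $u$ and $v$ be bounded and compactly supported in
$(0,\infty)\times\rn$, and put $F:=Vu$ and $G:=|V|v$. For any
$\varphi\in\cs(\rn)$, the Cauchy--Schwarz inequality and \eqref{form} give
\[
\bigg|\int_\rn F(t,x)\overline{\varphi(x)}\,dx\bigg|^2
\le\kappa\int_\rn|V||u(t,\cdot)|^2\,dx\int_\rn P|\widehat\varphi|^2\,d\xi.
\]
By duality and integration in $t$, we get
$\iint|\widehat F|^2P^{-1}\,d\xi\,dt\le\kappa\|u\|_{L^2(\omega)}^2$, and
likewise for $G$ and $v$. We now use the Parseval identity in $x$,
\eqref{symb}, and the Young convolution inequality in $t$:
\begin{align*}
\big|\langle B_\eta u,v\rangle_{L^2(\omega)}\big|
&\le\int_\rn\iint_{\tau<t}e^{-\theta(t-\tau)P(\xi)}
|\widehat F(\tau,\xi)||\widehat G(t,\xi)|\,d\tau\,dt\,d\xi\\
&\le\int_\rn\frac{\|\widehat F(\cdot,\xi)\|_{L^2(\rr)}
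\|\widehat G(\cdot,\xi)\|_{L^2(\rr)}}{\theta P(\xi)}\,d\xi
\le\frac\kappa\theta\,\|u\|_{L^2(\omega)}\|v\|_{L^2(\omega)}.
\end{align*}
Such functions $u$ and $v$ are dense in $L^2(\omega)$, so the lemma follows.
\end{proof}

\subsection{Pointwise estimates}\label{s3.2}

The next lemma is the main step of the proof.

\begin{lemma}\label{l-pt}
Let $\eta\in\rn$, $z_0\in\rr^{1+n}$, $R\in(0,\infty)$, and
$Q_r:=\{w:\ d(z_0,w)<r\}$. If $v\in L^2(\omega)$ and $|v+B_\eta v|\le M$
holds $\omega$-almost everywhere on $Q_{2R}$, then
\[
\int d(z_0,w)^{-n}|v(w)|\,d\omega(w)\ls M+R^{-n/2}\|v\|_{L^2(\omega)}.
\]
\end{lemma}

\begin{proof}
For any $r\in(0,R]$, let
\[
\Phi(r):=M+\int_{\rr^{1+n}\setminus Q_r}d(z_0,w)^{-n}|v(w)|\,d\omega(w).
\]
By the Cauchy--Schwarz inequality and \eqref{pKato},
$\Phi(r)\ls M+r^{-n/2}\|v\|_{L^2(\omega)}$. It therefore suffices to show
that $\Phi(0+)\ls\Phi(R)$.

Fix $r\in(0,R]$. For any $j\ge1$, let $r_j:=(2-1/j)r$ and
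$a_j:=\|v\mathbf 1_{Q_{r_j}}\|_{L^2(\omega)}$. If $z\in Q_{r_j}$ and
$w\notin Q_{r_{j+1}}$, then
\[
d(z,w)\ge\Big(1-\frac{r_j}{r_{j+1}}\Big)d(z_0,w)\ge\frac{d(z_0,w)}{4j^2}.
\]
Splitting $v$ into its parts inside and outside $Q_{r_{j+1}}$, we find that
\[
|v|\le\big|B_\eta(v\mathbf 1_{Q_{r_{j+1}}})\big|+Cj^{2n}\Phi(r)
\qquad\omega\text{-almost everywhere on } Q_{r_j}.
\]
Thus, by Lemma \ref{l-L2},
$a_j\le\beta a_{j+1}+Cj^{2n}\omega(Q_{2r})^{1/2}\Phi(r)$. Since $\{a_j\}$ is
bounded and $\sum_j\beta^{j-1}j^{2n}<\infty$, iteration gives
$a_1\ls\omega(Q_{2r})^{1/2}\Phi(r)$. Consequently,
\[
\Phi(r/2)\le\Phi(r)+(2/r)^n\omega(Q_r)^{1/2}a_1
\le\big[1+Cr^{-n}\omega(Q_{2r})\big]\Phi(r).
\]
We apply this with $r=2^{-k}R$ for all $k\ge0$. By \eqref{pKato},
\[
\sum_{k=0}^\infty(2^{-k}R)^{-n}\omega(Q_{2^{1-k}R})
\ls\int d(z_0,w)^{-n}\,d\omega(w)\ls1,
\]
so the product of the factors in brackets is bounded. Hence
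$\Phi(0+)\ls\Phi(R)$.
\end{proof}

\section{Estimates for heat kernels}\label{s4}

We now prove Theorems \ref{main1} and \ref{main2}, keeping the notation of
Section \ref{s3}.

\subsection{Gaussian estimates}\label{s4.1}

For a function $f$ on $\rn$, write $f_\eta(x):=e^{\eta\cdot x}f(x)$.

\begin{proposition}\label{p-ultra}
Let $V$ be admissible. For any $f\in\test(\rn)$, $\eta\in\rn$, and
$t\in(0,\infty)$,
\[
\big\|(e^{-t\cl}f)_\eta\big\|_\infty
\ls t^{-n/(4m)}e^{b|\eta|^{2m}t}\|f_\eta\|_2.
\]
\end{proposition}

\begin{proof}
Let $u(t,\cdot):=e^{-t\cl}f$ and $g(t,\cdot):=\Gamma_0(t,\cdot)*f$. By
\eqref{form} and the spectral theorem,
\begin{equation}\label{energy}
\|u\|_{L^2(\omega)}^2\le\frac\kappa{1-\kappa}\int_0^\infty
\|\cl^{1/2}e^{-t\cl}f\|_2^2\,dt\ls\|f\|_2^2.
\end{equation}
For any $t\in(0,\infty)$ and almost every $x\in\rn$, we have the Duhamel
formula
\begin{equation}\label{Duh}
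u+B_0u=g.
\end{equation}
Indeed, let $\varphi\in\test(\rn)$ and
$\psi(\tau):=e^{-(t-\tau)P(D)}\varphi$, and integrate the identity
$\frac d{d\tau}\int u\overline\psi\,dy=-\int Vu\overline\psi\,dy$ over
$(0,t)$. The Fubini theorem applies because
$w\mapsto\int|\Gamma_0(z-w)\varphi(x)|\,dx$ is bounded and, by
\eqref{pKato}, $\omega$-integrable, so that it lies in $L^2(\omega)$.

Put $v:=E_\eta u$ and $\widetilde g:=E_\eta g$. By \eqref{conj},
$\widetilde g(t,\cdot)=\Gamma_\eta(t,\cdot)*f_\eta$. Lemma \ref{l-free},
\eqref{form}, and \eqref{symb} then give
\[
\|\widetilde g(t,\cdot)\|_\infty\ls t^{-n/(4m)}\|f_\eta\|_2
\quad\text{and}\quad
\|\widetilde g\|_{L^2(\omega)}^2\le\kappa\int_0^\infty\!\!\int_\rn
Pe^{-2\theta tP}|\widehat{f_\eta}|^2\,d\xi\,dt\le\|f_\eta\|_2^2.
\]
By \eqref{energy}, \eqref{Duh}, and Lemma \ref{l-L2},
$u=\sum_{j\ge0}(-B_0)^jg$. This series converges geometrically in
$L^2(\omega)$ and hence $\omega$-almost everywhere. Since
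$E_\eta(z)\Gamma_0(z-w)=\Gamma_\eta(z-w)E_\eta(w)$, multiplication by
$E_\eta$ gives $v=\sum_{j\ge0}(-B_\eta)^j\widetilde g$. Thus
$\|v\|_{L^2(\omega)}\ls\|f_\eta\|_2$, again by Lemma \ref{l-L2}. In the same
way, \eqref{Duh} becomes $v+B_\eta v=\widetilde g$.

Now apply Lemma \ref{l-pt} with $z_0:=(t,x)$ and $(2R)^{2m}:=t/2$. We have
$\tau>t/2$ on $Q_{2R}$, so we may take $M\ls t^{-n/(4m)}\|f_\eta\|_2$. Hence,
for almost every $x\in\rn$,
\[
|v(z_0)|\ls|\widetilde g(z_0)|+\int d(z_0,w)^{-n}|v(w)|\,d\omega(w)
\ls t^{-n/(4m)}\|f_\eta\|_2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}, part {\rm(a)}]
As $e^{-t\cl}$ is self-adjoint, the dual form of Proposition \ref{p-ultra},
applied with $-\eta$, is
\begin{equation}\label{dual}
\big\|(e^{-t\cl}f)_\eta\big\|_2\ls t^{-n/(4m)}e^{b|\eta|^{2m}t}\|f_\eta\|_1.
\end{equation}
Therefore, for any $f,\varphi\in\test(\rn)$,
\[
|\langle e^{-t\cl}f,\varphi\rangle|
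\le\big\|(e^{-t\cl/2}f)_\eta\big\|_2\big\|(e^{-t\cl/2}\varphi)_{-\eta}\big\|_2
\ls t^{-n/(2m)}e^{b|\eta|^{2m}t}\|f_\eta\|_1\|\varphi_{-\eta}\|_1.
\]
A bounded bilinear form on $L^1(\rn)\times L^1(\rn)$ has a kernel in
$L^\infty(\rr^{2n})$ with the same norm (the Dunford--Pettis theorem). So
$e^{-t\cl}$ has a kernel $p_t$ and, for almost every $(x,y)$,
\[
|p_t(x,y)|\ls t^{-n/(2m)}\exp\big\{b|\eta|^{2m}t-\eta\cdot(x-y)\big\}.
\]
This holds simultaneously for all rational $\eta$, and hence for all
$\eta\in\rn$. Choose $\eta$ in the direction of $x-y$ with
$2bt|\eta|^{2m-1}=|x-y|$. The exponent becomes $-|\eta||x-y|/2$, which gives
\eqref{GUB} almost everywhere.

The kernel is real. We redefine $p_t(x,y)$ as the upper limit of its
averages over balls shrinking to $(x,y)$. Then \eqref{GUB} holds everywhere.
\end{proof}

\subsection{H\"older estimates}\label{s4.2}

\begin{proof}[Proof of Theorem \ref{main2}, part {\rm(b)}]
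Let $u$ and $g$ be as in \eqref{Duh}, with $\|f\|_2=1$. For $h\ne0$, put
$z':=(t,x+h)$ and $\rho:=|h|t^{-1/(2m)}+K_V(|h|)$. By Lemma \ref{l-free},
$|g(z')-g(z)|\ls|h|t^{-(n+2)/(4m)}$ and
\[
|\Gamma_0(z'-w)-\Gamma_0(z-w)|\ls H(z,w)+H(z',w),
\quad\text{where }
H(z,w):=\frac{\min\{1,|h|/d(z,w)\}}{d(z,w)^n}.
\]
Here we used the gradient bound if $d(z,w)\ge2|h|$, and the size bound
otherwise.

On $\{\tau>t/2\}$, we have $|u|\ls t^{-n/(4m)}$ by Proposition
\ref{p-ultra}, and integrating first in $\tau$ gives
$\int H(z,w)\,d\omega(w)\ls K_V(|h|)$. On $\{\tau\le t/2\}$, we have
$H(z,w)^2\ls|h|^2t^{-(n+2)/(2m)}d(z,w)^{-n}$, and we use the Cauchy--Schwarz
inequality with \eqref{pKato} and \eqref{energy}. Together, these give
$\int H(z,w)|u(w)|\,d\omega(w)\ls t^{-n/(4m)}\rho$, and likewise for $z'$.
By \eqref{Duh},
\[
\big\|e^{-t\cl}f(\cdot+h)-e^{-t\cl}f\big\|_\infty\ls t^{-n/(4m)}\rho\,\|f\|_2,
\]
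which extends to all $f\in L^2(\rn)$. Composing this with \eqref{dual} for
$\eta=0$, both at time $t/2$, we obtain
\[
|p_t(x+h,y)-p_t(x,y)|\ls t^{-n/(2m)}\rho
\]
for almost every $(x,y)$, and then everywhere by our choice of $p_t$. If
$|h|<t^{1/(2m)}$, then (a) also bounds the left-hand side by
$C\cg_{c/2}(t,x-y)$. The geometric mean of these two bounds, with weights
$\gamma$ and $1-\gamma$, is (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}, part {\rm(c)}]
If $V=0$, then (b) is \eqref{HE}. Conversely, assume \eqref{HE}. Let
$u(t,x):=\int_\rn p_t(x,y)\,dy$ if $t>0$, and $u(t,x):=0$ otherwise. By (a),
$u$ is bounded. Apply \eqref{Duh} to cut-off functions increasing to $1$.
Dominated convergence, justified by (a) and \eqref{pKato}, gives $u+B_0u=1$
for $t>0$. Moreover, \eqref{HE} gives
\[
|u(t,x+h)-u(t,x)|\ls\big[|h|t^{-1/(2m)}\big]^\gamma
\qquad\text{whenever } t>|h|^{2m}.
\]

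Let $U$ be a weak-$*$ limit in $L^\infty(\rr^{1+n})$ of a subsequence of
$\{u(\cdot+j,\cdot)\}_{j\in\mathbb N}$. By the last estimate, $U$ depends
only on $t$. For each $z$, the function $w\mapsto\Gamma_0(z-w)V(y)$ belongs
to $L^1(\rr^{1+n})$, with norm $\ls K(V)$. We may thus pass to the limit and
obtain
\[
U+\Gamma_0*(VU)=1\qquad\text{on }\rr^{1+n}.
\]
In particular, $U\ne0$. Applying $\partial_t+P(D)$, of which $\Gamma_0$ is a
fundamental solution, we get $U'(t)+V(x)U(t)=0$ in the sense of
distributions. Testing in $t$ against a $\chi\in\test(\rr)$ with
$\int U\chi\,dt\ne0$ shows that $V$ is constant. By \eqref{Kato}, $V=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
If the range of $q$ is $[2,\infty)$, or if $n<4m$, then $V=0$ by Proposition
\ref{p-red}(i). If $V\ne0$, then Proposition \ref{p-red}(ii) applies. In all
cases, $V$ is admissible and $\cl$ is self-adjoint on $W^{2m,2}(\rn)$, so
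Theorem \ref{main2} gives (a), (b), and (c).
\end{proof}

\subsection{A counterexample}\label{s4.3}

This subsection is not needed for the two theorems. It shows that the case
$V\ne0$ does occur under the original assumption \eqref{orig}, and not only
under \eqref{Sq}.

\begin{proposition}\label{p-ex}
Let $n=5$, $m=1$, $P(D)=-\Delta$, and $\mu\in(0,\pi/2)$. If $\varepsilon>0$
is small enough, then $V:=\varepsilon\mathbf 1_{B(0,1)}$ satisfies
\eqref{orig} for every $q\in(1,2]$, with constants $C_1$ and $C_2$
independent of $q$. For this $V$, the estimate \eqref{HE} fails.
\end{proposition}

\begin{proof}
Take $p=q$ and $s=2$, so that $\sigma=0$. Let $|\zeta|=\delta^2$,
$|\arg\zeta|\ge\mu$, and $a:=\sqrt{-\zeta}$, so that
$\operatorname{Re}a\ge\delta\sin(\mu/2)$. The kernel of
$(-\zeta-\Delta)^{-1}$ is
\[
G_a(x):=\frac{(1+a|x|)e^{-a|x|}}{8\pi^2|x|^3},
\]
and $\|G_a\|_1\ls\delta^{-2}$. Since
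$(\delta^2-\Delta)(-\zeta-\Delta)^{-1}f=f+(\delta^2+\zeta)G_a*f$, we may
choose $C_2$ depending only on $\mu$.

For $q\in[3/2,2]$, use (N2) with $\ell=5/2$. Then
$N_\delta(V)=\|V\|_{5/2}\ls\varepsilon$. As $G_\delta(x)\ls|x|^{-3}$, the
H\"older and the Hardy--Littlewood--Sobolev inequalities give one $C_1$ for
this compact range of $q$.

For $q\in(1,3/2]$, use (N1) with $\alpha=5-3q$. With
$k_\delta(x):=|x|^{-3}\mathbf 1_{\{|x|<1/\delta\}}$, the quantity
$N_\delta(V)$ is the $L^{q'}$ norm of
$y\mapsto\|Vk_\delta(\cdot-y)\|_q$. For an arbitrary potential, the
Minkowski and the H\"older inequalities give
$\|V(k_\delta*f)\|_q\le N_\delta(V)\|f\|_q$. Moreover, $G_1\le k_1*\nu$,
where $\nu$ is a multiple of the sum of the Dirac mass at $0$ and
$e^{-|x|/2}\,dx$. By scaling, $C_1:=\nu(\rr^5)$ works for all $\delta$ and
$q$. For our potential,
$\|Vk_\delta(\cdot-y)\|_q\ls\varepsilon(1+|y|)^{-3}$ uniformly in $q$ and
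$\delta$, because $3q\le9/2<5$. As $q'\ge3$, we again get
$N_\delta(V)\ls\varepsilon$.

Thus \eqref{orig} holds for all $q\in(1,2]$ once $\varepsilon$ is small, and
\eqref{HE} fails by Theorem \ref{main1}(c).
\end{proof}

\begin{remark}
\begin{itemize}
\item[(i)] The gap in \cite{CLYZ} is at the start of the proof of Theorem
1.1 there. Duality, \cite[Lemma 5.6]{CLYZ}, carries the $L^q$ bound for the
resolvent from $q\le2$ to $q\ge2$. It does not carry over the bound for
$\Delta^m$ composed with the resolvent, which is also used.

\item[(ii)] If $V$ is admissible and bounded, then
$K_V(r)\ls[\|V\|_\infty+K(V)]r$, so (b) gives \eqref{HE} on every bounded
time interval. When $n>2m$, this applies to the potentials
$\pm\varepsilon(1+|x|)^a$ with $a<-2m$ and $\varepsilon$ small, considered
in \cite[Remark 5.9(ii)]{CLYZ}; for them, \eqref{form} follows from the
Sobolev inequality. They satisfy \eqref{GUB} for all times but, by (c), not
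\eqref{HE}.

\item[(iii)] The words ``for any $q$'' in \cite[Theorem 1.1]{CLYZ} cannot
mean ``for some $q$'', even for \eqref{GUB}. Let $n=5$ and $P(D)=-\Delta$.
Let $\psi\ge0$ be compactly supported, smooth away from $0$, and equal to
$\log\log(1/|x|)$ near $0$. Put $\phi:=1+\varepsilon\psi$ and
$V:=\Delta\phi/\phi$. Then $\|V\|_{5/2}\ls\varepsilon$, so \eqref{orig}
holds for $q=2$ if $\varepsilon$ is small. If $\chi\in\test(\rr^5)$ equals
$1$ near the support of $\psi$, then $\cl(\chi\phi)=-\Delta\chi$. Hence the
unbounded function $\chi\phi$ lies in $\mathrm{dom}(\cl^2)$. But \eqref{GUB}
would make $(1+\cl)^{-2}=\int_0^\infty te^{-t}e^{-t\cl}\,dt$ bounded from
$L^2(\rr^5)$ to $L^\infty(\rr^5)$.
\end{itemize}
\end{remark}

\end{document}
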